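\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{namedtheorem}{Theorem}
\renewcommand{\thenamedtheorem}{\Alph{namedtheorem}}

\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\bP{{\mathbb P}}
\def\bC{{\mathbb C}}

\begin{document}

\title[Cayley-Bacharach conditions and curves of low degree]{Points satisfying Cayley-Bacharach conditions and curves of low degree: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a set of at most $h(k-h+3)-1$ points of $\bP^n$ satisfying the Cayley-Bacharach condition for hypersurfaces of degree $k$ lies on a curve of degree $h-1$. Picoco proved this for $3\leq h\leq 5$ and asked whether it holds for all $h\geq 2$. Our argument treats all $h$ and $n$ at once, and it rests on linear algebra over $\bC$ and $\bC[T]$. We deduce gaps in the degrees of correspondences with null trace on smooth hypersurfaces.
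\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite set of points in the complex projective space $\bP^n$, with $n\geq 2$. One says that $\Gamma$ satisfies the \emph{Cayley-Bacharach condition with respect to} $|\mathcal{O}_{\bP^n}(k)|$, or that $\Gamma$ is $CB(k)$, if no hypersurface of degree $k$ misses exactly one point of $\Gamma$.

The name comes from the classical theorem that a transverse intersection of two plane curves of degrees $a$ and $b$ is $CB(a+b-3)$; its history is told in \cite{EGH}. The condition is now a standard tool for bounding measures of irrationality (cf.\ \cite{LP}, \cite{B}, \cite{BCD} and \cite{BDELU}).

For such purposes one wants to know that a small $CB(k)$ set lies on a curve of small degree. Starting from a lemma of Lopez and Pirola, Picoco raised the following problem.

\begin{question}[{\cite[Question 1.1]{P}}]\label{question}
Given $h\geq 2$, must every $CB(k)$ set of at most $h(k-h+3)-1$ points of $\bP^n$ be contained in a curve of degree $h-1$?
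\end{question}

The answer is affirmative for $n=2$, and for $n=3$ and $h\leq 4$, by \cite[Lemma 2.5]{LP}. For arbitrary $n$, the case $h=2$ is \cite[Lemma 2.4]{BCD}, and the cases $3\leq h\leq 5$ form the main theorem of \cite{P}. Banerjee \cite{Ba} obtained an asymptotic version for $k\gg h$. We have not found a complete answer for $h\geq 6$ in the literature.

Our purpose is to give a simple proof of Picoco's theorem. The proof makes no use of the restriction on $h$, so it also answers Question \ref{question}.

\begin{namedtheorem}\label{ThA}
Let $k\geq 1$ and $h\geq 2$ be integers, and let $\Gamma\subset\bP^n$ be a finite set which is $CB(k)$. If
\begin{equation}\label{bound}
|\Gamma|\leq h(k-h+3)-1,
\end{equation}
then $\Gamma$ is contained in a reduced curve of degree $h-1$.
\end{namedtheorem}

As in \cite{P}, curves have pure dimension one and may be reducible.

The proof in \cite{P} takes the results of \cite{LP} and \cite{BCD} as input and handles each $h$ separately. For $h=5$ it examines the possible decompositions of an auxiliary curve of degree $8$ or $9$, using Castelnuovo's genus bound, a vanishing theorem of Greco and the Gruson-Lazarsfeld-Peskine theorem. We look instead at the first difference $\delta_t$ of the Hilbert function of $\Gamma$. We show that if $\delta_t\leq t\leq k$ and $\delta_t\leq\delta_{t+1}$, then $\Gamma$ lies on a curve of degree at most $\delta_t$ (Proposition \ref{curve}). Theorem \ref{ThA} follows by summing the resulting lower bounds for the $\delta_t$.

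The principle that a Hilbert function of this shape detects a curve is not new. It is due to Davis \cite{D} in the plane, and in $\bP^n$ to Bigatti, Geramita and Migliore \cite{BGM}, who build on the theorems of Macaulay and Gotzmann. Proposition \ref{curve} is a version of their results for $CB(k)$ sets. The principle has also been applied to such sets before. Dao and Suresh-Babu \cite[Lemma 3.25]{DS} derive from Davis's theorem an inequality in $\bP^2$ very close to our (\ref{trapezoid}). Wang \cite[Lemma 5.6]{W} uses Macaulay's bound and a flat step of $\delta$ to place a Cayley-Bacharach set in any dimension on a curve, with constants far from those of (\ref{bound}).

What we add is a direct construction of the curve, which needs none of these theorems. If a linear form $\ell$ separates the points of $\Gamma$, then the condition $CB(k)$ makes multiplication by $\ell-a$ injective on functions of degree at most $k$ on $\Gamma$, for \emph{every} $a\in\bC$. The cokernels therefore fit together into a free module over $\bC[T]$, and this module turns out to be the coordinate ring of a curve through all of $\Gamma$. Its ring structure comes from commuting multiplication operators. We borrow this device from the theory of border bases and flat extensions (cf.\ \cite{Mo}, \cite{LM} and, for one-parameter families, \cite[Corollary 3.6]{KR}).

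As an application, the gaps found in \cite[Theorem 1.3]{LP} and \cite[Section 5]{P} for the degree of a correspondence with null trace extend to all $h$.

\begin{namedtheorem}\label{ThB}
Let $X\subset\bP^n$ be a smooth hypersurface of degree $d\geq n+2$, with $n\geq 3$, and let $h\geq 2$. No correspondence with null trace on $Y\times X$ has degree $m$ in the range
\begin{equation}\label{gap}
(h-1)d<m<h(d-n-h+2).
\end{equation}
\end{namedtheorem}

Section 2 contains two lemmas on polynomial functions on $\Gamma$. In Section 3 we construct the curve and prove Theorem \ref{ThA}; the proof does not rely on any of the papers cited above. Theorem \ref{ThB} is proved in Section 4.

\section{Polynomial functions on points satisfying Cayley-Bacharach condition}

Let $\Gamma\subset\bP^n$ be finite and non-empty. After removing a hyperplane disjoint from $\Gamma$, we may assume $\Gamma\subset\bC^n$. Let $R=\bC[x_1,\dots,x_n]$. A \emph{linear form} is a linear combination of $x_1,\dots,x_n$.

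Inside the algebra $\bC^\Gamma$ of all functions on $\Gamma$, let $V_j$ be the space of restrictions of polynomials of degree at most $j$. We put $V_{-1}=0$ and
\[
\delta_j:=\dim V_j-\dim V_{j-1}.
\]
Thus $\delta_0=1$, and $\Gamma$ is $CB(k)$ if and only if no element of $V_k$ is non-zero at exactly one point.

\begin{lemma}\label{CB}
Suppose that $\Gamma$ is $CB(k)$. Then:
\begin{itemize}
\item[(i)] $\delta_{k+1}\geq 1$;
\item[(ii)] if a linear form $\ell$ takes distinct values at the points of $\Gamma$, then for every $a\in\bC$ multiplication by $\ell-a$ is injective on $V_k$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $V_{k+1}=V_k$, then $V_k$ contains $1$ and is stable under multiplication by each $x_i$. Since every function on $\Gamma$ is polynomial, $V_k=\bC^\Gamma$, which contradicts $CB(k)$.

(ii) If $f\in V_k$ and $(\ell-a)f=0$, then $f$ is non-zero at no more than one point. Hence $f=0$.
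\end{proof}

The next statement is a special case of Green's hyperplane restriction theorem \cite{G}. We prove it directly.

\begin{lemma}\label{general}
If $t\geq 1$ and $\delta_t\leq t$, then $V_t=V_{t-1}+\ell V_{t-1}$ for a general linear form $\ell$.
\end{lemma}

\begin{proof}
Put $W(\ell)=V_{t-1}+\ell V_{t-1}\subset V_t$. Let $r$ be the maximum of $\dim W(\ell)$, which is attained for general $\ell$, and suppose that $r<\dim V_t$. As $V_t$ is spanned by $V_{t-1}$ and the products of $t$ linear forms, there are linear forms $\ell_0,\dots,\ell_t$ with
\[
\dim\big(W(\ell_0)+\bC\,\ell_1\cdots\ell_t\big)>r.
\]
This is a Zariski open condition on $(\ell_0,\dots,\ell_t)$, so a general tuple satisfies it in every ordering. For such a tuple, let $f_i=\prod_{j\neq i}\ell_j\in V_t$. Then $W(\ell_i)$ does not contain $f_i$, whereas it contains $V_{t-1}$ and every $f_j$ with $j\neq i$. Hence $f_0,\dots,f_t$ are linearly independent modulo $V_{t-1}$, contrary to $\delta_t\leq t$.
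\end{proof}

\section{Sets of points lying on curves of degree $h-1$}

\subsection{Construction of the curve}

We keep the notation of Section 2.

\begin{proposition}\label{curve}
Suppose that $\Gamma$ is $CB(k)$, and that for some $1\leq t\leq k$ we have $\delta_t\leq t$ and $\delta_t\leq\delta_{t+1}$. Then $\Gamma$ lies on a reduced curve of degree at most $\delta_t$.
\end{proposition}

\begin{proof}
Let $J\subset R$ be the ideal generated by the polynomials of degree at most $t$ vanishing on $\Gamma$, and let $C\subset\bC^n$ be its zero set, so that $\Gamma\subset C$. Let $\ell$ be a general linear form. We shall prove that $R/J$ is a free $\bC[\ell]$-module of rank $\delta_t$, and deduce that the closure of $C$ is the required curve.

The form $\ell$ takes distinct values on $\Gamma$, and
\begin{equation}\label{span}
V_j=V_{j-1}+\ell V_{j-1}\qquad\text{for } j=t,\,t+1.
\end{equation}
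Indeed, the case $j=t$ is Lemma \ref{general}, and multiplying it by $V_1$ gives the case $j=t+1$.

\smallskip
\emph{Step 1: two free modules.} Let $T$ be an indeterminate and write $V_j[T]=V_j\otimes_\bC\bC[T]$. For $j=t,t+1$ consider the finitely generated $\bC[T]$-module
\[
M_j:=V_j[T]\big/(T-\ell)V_{j-1}[T],
\]
and denote by $[f]_j$ the class of $f\in V_j$. Since $j-1\leq k$, Lemma \ref{CB}(ii) shows that
\[
M_j/(T-a)M_j=V_j/(a-\ell)V_{j-1}
\]
has dimension $\delta_j$ for every $a\in\bC$. Now $M_j$ is a direct sum of cyclic modules, and a non-zero torsion summand would make this dimension jump at some $a$. So $M_j$ is free of rank $\delta_j$.

For $f\in V_{j-1}$ we have $[\ell f]_j=T[f]_j$. Hence, by (\ref{span}), $M_j$ is generated by the classes of the elements of $V_{j-1}$. In particular the map $\iota\colon M_t\to M_{t+1}$ induced by $V_t\subset V_{t+1}$ is surjective. As both modules are free and $\delta_t\leq\delta_{t+1}$, the map $\iota$ is an isomorphism.

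\smallskip
\emph{Step 2: $M_t$ is isomorphic to $R/J$.} Multiplication by $x_i$ induces a $\bC[T]$-linear map $M_t\to M_{t+1}$. Composing it with $\iota^{-1}$, we get an endomorphism $X_i$ of $M_t$. For $f\in V_{t-1}$ we have
\begin{equation}\label{operators}
X_i[f]_t=[x_if]_t\qquad\text{and}\qquad X_sX_i[f]_t=\iota^{-1}[x_sx_if]_{t+1}.
\end{equation}
These classes $[f]_t$ generate $M_t$, so the second formula shows that the $X_i$ commute. Thus $M_t$ is an $R$-module, with $x_i$ acting as $X_i$. The first formula shows that $\ell$ acts as $T$ and, by induction on the degree, that $F\cdot[1]_t=[F|_\Gamma]_t$ whenever $\deg F\leq t$. Therefore $J$ annihilates $[1]_t$, and
\[
\varphi\colon R/J\to M_t,\qquad F\mapsto F\cdot[1]_t
\]
is a well-defined surjection of $R$-modules. In the other direction, set
\[
\psi\colon M_t\to R/J,\qquad T^e[F|_\Gamma]_t\mapsto \ell^eF\qquad(e\geq 0,\ \deg F\leq t).
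\]
This is well defined, because $F|_\Gamma$ determines $F$ modulo $J$ and the rule sends $(T-\ell)V_{t-1}[T]$ to zero. By (\ref{operators}), $\psi$ commutes with each $x_i$ on the elements $T^e[f]_t$ with $f\in V_{t-1}$. These span $M_t$, so $\psi$ is $R$-linear. Since $\psi\varphi(1)=1$, the map $\psi\varphi$ is the identity. Hence $\varphi$ is an isomorphism, and $R/J$ is free of rank $\delta_t$ over $\bC[\ell]$.

\smallskip
\emph{Step 3: $C$ is a curve.} For every $a\in\bC$ the algebra $R/(J,\ell-a)$ has dimension $\delta_t$ over $\bC$, so the hyperplane $\{\ell=a\}$ contains at most $\delta_t$ points of $C$. In particular $\dim C\leq 1$. An isolated point $P$ of $C$ would give a non-zero direct factor of $R/J$ annihilated by a power of $\ell-\ell(P)$, which is impossible in a free $\bC[\ell]$-module. So $C$ has pure dimension one. Finally, $C$ does not depend on $\ell$, so a general hyperplane meets it in at most $\delta_t$ points. Its closure in $\bP^n$, with the reduced structure, thus has degree at most $\delta_t$.
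\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{ThA}]
It is enough to find a reduced curve of degree at most $h-1$ through $\Gamma$, as we can then add lines to it. Suppose that there is none; in particular $\Gamma\neq\emptyset$. By Proposition \ref{curve} and the equality $\delta_0=1$, we have
\[
\delta_t\geq\min\{t+1,\ h,\ \delta_{t+1}+1\}\qquad\text{for } 0\leq t\leq k.
\]
Since $\delta_{k+1}\geq 1$ by Lemma \ref{CB}(i), descending induction on $t$ gives
\begin{equation}\label{trapezoid}
\delta_t\geq\min\{t+1,\ h,\ k+2-t\}\qquad\text{for } 0\leq t\leq k+1.
\end{equation}
So, for $1\leq i\leq h$, we have $\delta_t\geq i$ whenever $i-1\leq t\leq k+2-i$, hence for at least $k+4-2i$ values of $t$. It follows that
\[
|\Gamma|\geq\dim V_{k+1}=\sum_{t=0}^{k+1}\delta_t\geq\sum_{i=1}^{h}(k+4-2i)=h(k-h+3),
\]
which contradicts (\ref{bound}).
\end{proof}

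\begin{remark}
When $k\geq 2h-3$, the classical examples show that (\ref{bound}) cannot be relaxed. Take $A,B\subset\bC$ with $|A|=h$ and $|B|=k-h+3\geq h$. The grid $A\times B\subset\bC^2$ has $h(k-h+3)$ points and is $CB(k)$ by the Cayley-Bacharach theorem. No non-zero polynomial of degree less than $h$ vanishes on it, so it lies on no plane curve of degree $h-1$. Embedding the plane in $\bP^n$ and taking a general projection back onto it, we see that the grid lies on no curve of degree $h-1$ in $\bP^n$ either.
\end{remark}

\section{Application to correspondences with null trace}

Let $X\subset\bP^n$ be as in Theorem \ref{ThB}, and let $Y$ be an integral projective variety of dimension $n-1$. Consider an integral subvariety $\Sigma\subset Y\times X$ whose projections $\pi_1$ to $Y$ and $\pi_2$ to $X$ are dominant and generically finite. It is called a \emph{correspondence of degree} $m=\deg\pi_1$. It has \emph{null trace} if, for every $\omega\in H^0(X,K_X)$, the trace of $\pi_2^*\omega$ along $\pi_1$ vanishes on a dense open subset of $Y$. We use two published results.
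\begin{itemize}
\item[(a)] If $\Sigma$ has null trace and $y\in Y$ is general, then the $m$ points of $\pi_2(\pi_1^{-1}(y))$ satisfy the Cayley-Bacharach condition with respect to $|K_X|$, that is, they are $CB(d-n-1)$ (see \cite[Proposition 4.2]{B}).
\item[(b)] The general member of a family of integral curves covering $X$ has gonality at least $d-n+1$ (see \cite[Theorem A]{BDELU}).
\end{itemize}
Once Theorem \ref{ThA} is available, the deduction follows \cite{LP} and \cite[Section 5]{P}.

\begin{proof}[Proof of Theorem \ref{ThB}]
Suppose that $\Sigma$ has null trace and that (\ref{gap}) holds. Then $d-n-h+2>0$, so $h-1\leq d-n$. Let $Z$ be the union of the curves of degree at most $h-1$ contained in $X$. It is closed, because these curves are parametrized by finitely many projective Chow varieties. The gonality of an integral curve does not exceed its degree, so $Z\neq X$ by (b). Hence $\dim\pi_2^{-1}(Z)<\dim Y$, and for general $y\in Y$ the set $\Gamma=\pi_2(\pi_1^{-1}(y))$ is disjoint from $Z$.

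By (a) and Theorem \ref{ThA} with $k=d-n-1$, the set $\Gamma$ lies on a curve of degree $h-1$. No component of this curve that meets $\Gamma$ is contained in $X$, since $\Gamma\cap Z=\emptyset$. B\'ezout's theorem now gives $m\leq(h-1)d$, contrary to (\ref{gap}).
\end{proof}

\end{document}
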